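\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,xcolor}
\usepackage[margin=3.1cm]{geometry}
\usepackage{hyperref}

\definecolor{darkred}{rgb}{0.7,0,0}
\newcommand{\defn}[1]{\emph{\color{darkred}#1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[On Adian graphs and a Garside structure on torus knot groups]{On Adian graphs and a Garside structure on torus knot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gobet proved that the relations $\rho_1\rho_n\rho_i=\rho_{i+1}\rho_n$, $1\leq i<n$, define a Garside monoid $M_n$ for the $(n,n+1)$-torus knot group. We give a short, elementary proof of his main theorem. The point is that the first letters of the relations form a tree, and so do the last letters. Cancellativity and the existence of lcms then follow from two brief inductions, which apply equally on the left and on the right. No auxiliary presentation, subword reversing or cube condition is needed.
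\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Garside monoids were introduced by Dehornoy and Paris~\cite{DP} to capture the properties of positive braids behind Garside's solution of the conjugacy problem~\cite{Gar}. When a monoid is given by generators and relations, the two axioms that are usually hard to verify are cancellativity and the existence of least common multiples.

The monoid $\langle a,b\mid aba=b^2\rangle$ is a Garside monoid for the braid group $\cB_3$, with $a=\sigma_1$ and $b=\sigma_1\sigma_2$ (see~\cite[Section~IX.2.4]{DDGKM}). Gobet~\cite{Gob} placed it in the infinite family
\begin{equation}\label{eq:pres}
M_n=\langle\,\rho_1,\dots,\rho_n\mid \rho_1\rho_n\rho_i=\rho_{i+1}\rho_n\text{ for }1\leq i<n\,\rangle,\qquad n\geq 1.
\end{equation}
Write $G(n,n+1)=\langle x,y\mid x^n=y^{n+1}\rangle$ for the $(n,n+1)$-torus knot group, and $\Sigma_n$ for the submonoid of $\cB_{n+1}$ generated by the braids $\sigma_1\sigma_2\cdots\sigma_i$, $1\leq i\leq n$. Our purpose is to reprove the following result (see Theorem~\ref{thm:Mn} and Propositions~\ref{prop:atoms}, \ref{prop:torus} and~\ref{prop:braid}).

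\begin{theorem}[{Gobet~\cite[Theorem~1.2]{Gob}}]\label{thm:main}
Let $n\geq 1$.
\begin{enumerate}
\item The element $\Delta=\rho_n^{n+1}$ is central in $M_n$, and $(M_n,\Delta)$ is a Garside monoid. The left-lcm and the right-lcm of its atoms both equal $\rho_n^n$.
\item The group of fractions $G(M_n)$ is isomorphic to $G(n,n+1)$. It surjects onto $\cB_{n+1}$ via $\rho_i\mapsto\sigma_1\sigma_2\cdots\sigma_i$. This map is an isomorphism for $n\leq 2$ and has nontrivial kernel for $n>2$.
\item This surjection sends $M_n$ onto $\Sigma_n$, and identifies $M_2$ with $\Sigma_2$.
\end{enumerate}
\end{theorem}

The proof in~\cite{Gob} relies on a criterion from the theory of subword reversing~\cite[Proposition~II.4.16]{DDGKM}. The main hypothesis of that criterion, the cube condition, fails in general for~\eqref{eq:pres}. Two larger presentations, with $\binom n2$ relations each, are therefore constructed, one for each side, and the cube condition is verified for each by a case analysis. The extension to all torus knot groups in~\cite{Gob2} uses the same method. Gobet and Rognerud~\cite{GR} gave another proof that the divisors of $\Delta$ form a lattice. It uses Schr\"oder trees and yields finer information, but takes cancellativity from~\cite{Gob}.

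We keep the presentation~\eqref{eq:pres} and exploit the fact that it has few relations. Joining the first letters of the two sides of each relation gives a star with center $\rho_1$. Joining the last letters gives a star with center $\rho_n$. For a homogeneous presentation in which these two graphs have no cycle, the Garside axioms reduce to finding a central element divisible by every generator (Theorem~\ref{thm:criterion}). In $M_n$, such an element is supplied by the single identity $(\rho_1\rho_n)^i=\rho_i\rho_n^i$. The only result that we use without proof is Ore's theorem on groups of fractions.

Several ingredients come from earlier work. The two graphs are due to Adian, as is the fact that cancellativity follows when they have no cycle~\cite{Ad60,Ad66}; see also~\cite{Rem} and the survey~\cite{NB}. We include a proof of the case that we need (Lemma~\ref{lem:cancel}). Paths in these graphs also underlie Adian's procedure for left-divisibility~\cite{Ad76}. Our argument for lcms (Proposition~\ref{prop:lcm}) combines such paths with a familiar type of induction going back to Newman~\cite{New} and Garside~\cite{Gar}, and we claim no priority for its statement. For $M_n$, the device of watching the first or last letter of a word change appears in~\cite[Section~2.2]{GR}, where it determines the atoms dividing certain elements. Finally, the weights, the identity above and the maps in Theorem~\ref{thm:main} are those of~\cite{Gob}. Our contribution is to show that Adian's graphs replace all of the reversing theory and the attendant computations, for lcms as well as for cancellativity.

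\medskip

Section~\ref{sec:garside} fixes the terminology and proves the criterion. Section~\ref{sec:Mn} applies it to $M_n$, and Section~\ref{sec:braid} treats the map to the braid group, which completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:related} shows that the argument also covers the monoids of~\cite{Gob2}.

\section{Garside monoids and Adian graphs}\label{sec:garside}

\subsection{Definitions and conventions}

Let $M$ be a monoid. An element $a$ is a \defn{left-divisor} of $b$, and $b$ is a \defn{right-multiple} of $a$, if $b\in aM$. Thus $c$ is a \defn{right-lcm} of $a$ and $b$ exactly when $aM\cap bM=cM$. A set of the form $cM$ is called \defn{principal}. A \defn{left-gcd} of $a$ and $b$ is a common left-divisor that is a right-multiple of all the others. The monoid is \defn{left-cancellative} if $ca=cb$ implies $a=b$. In that case $cA\cap cB=c(A\cap B)$ for all subsets $A,B\subseteq M$. Each of these notions has a mirror image, obtained by passing to the opposite monoid. An \defn{atom} is an element other than $1$ that is not a product of two elements other than $1$.

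We use the same axioms as~\cite{Gob}.

\begin{definition}[Garside monoid]\label{def:garside}
Given $\Delta\in M$, one calls $(M,\Delta)$ a \defn{Garside monoid} when:
\begin{enumerate}
\item $M$ is cancellative on both sides;
\item some map $\lambda\colon M\to\mathbb{Z}_{\geq0}$ satisfies $\lambda(ab)\geq\lambda(a)+\lambda(b)$ for all $a,b$, and $\lambda(a)>0$ for $a\neq1$;
\item every pair of elements has lcms and gcds on both sides;
\item $\Delta$ has the same left- and right-divisors, and they generate $M$;
\item $\Delta$ has finitely many divisors.
\end{enumerate}
\end{definition}

\begin{theorem}[{Ore, see~\cite[Section~1.10]{CP}}]\label{thm:ore}
A cancellative monoid $M$ in which any two elements have a common left-multiple embeds in a group of fractions $G(M)$. Every monoid presentation of $M$ is a group presentation of $G(M)$.
\end{theorem}

For the rest of this section, let $M=\langle\cS\mid\cR\rangle$, where $\cS$ is finite and both sides of each relation are nonempty words. We assume that the presentation is \defn{homogeneous}: the generators have positive integer weights for which the two sides of each relation have the same total weight. The weight is then an additive map $\lambda\colon M\to\mathbb{Z}_{\geq0}$ vanishing only at $1$. Hence both divisibility relations are partial orders, and every element has finitely many divisors.

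\begin{definition}[Adian graphs]
The \defn{left graph} of the presentation has vertex set $\cS$ and one edge for each relation, joining the first letters of its two sides. The \defn{right graph} is defined in the same way using last letters. For an edge $e$, we write $[e]\in M$ for the element represented by both sides of the corresponding relation.
\end{definition}

A \defn{forest} is a graph without cycles; loops and multiple edges count as cycles.

A \defn{derivation} is a finite sequence of words in which each step replaces an occurrence of one side of a relation by the other side. Two words are equal in $M$ exactly when a derivation joins them. Call a step \defn{initial} if the replaced occurrence is a prefix. An initial step moves the first letter of the word along the corresponding edge of the left graph, while any other step leaves the first letter untouched. So \emph{a derivation between nonempty words traces a walk in the left graph, with one edge for each initial step.}

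\subsection{Cancellativity and lcms}

We use two properties of a forest. A closed walk of positive length must at some point cross an edge and immediately cross it back (consider a vertex of the walk farthest from its start). A walk from $s$ to $t$ must cross every edge of the unique path from $s$ to $t$. The first property gives cancellativity, and the second gives lcms.

\begin{lemma}[Adian]\label{lem:cancel}
If the left graph is a forest, then $M$ is left-cancellative.
\end{lemma}

\begin{proof}
Let $s\in\cS$, and let $u,v$ be words with $su=sv$ in $M$. We show that $u=v$ in $M$ by induction on $N=\lambda(su)$. Applied one letter at a time, the induction hypothesis lets us cancel a common prefix from any equality of weight less than $N$.

Choose a derivation from $su$ to $sv$ with as few initial steps as possible. If it has none, erasing the first letter throughout gives a derivation from $u$ to $v$, as required. Otherwise its walk is closed and of positive length, so it crosses some edge and immediately crosses it back. The derivation therefore contains a segment
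\[
pw\longrightarrow qw\longrightarrow\cdots\longrightarrow qw'\longrightarrow pw',
\]
where $p,q$ are the two sides of a relation and no step between $qw$ and $qw'$ is initial. Let $q'$ be $q$ without its first letter. Erasing the first letter in the middle steps shows that $q'w=q'w'$ in $M$. This equality has weight less than $N$, so $w=w'$ in $M$. Take a derivation from $w$ to $w'$ and put $p$ in front of each word. The result joins $pw$ to $pw'$ with no initial step. Substituting it for the segment above contradicts minimality.
\end{proof}

\begin{lemma}\label{lem:path}
Suppose that the left graph is a forest. Let $s,t\in\cS$ and $g\in sM\cap tM$. Then $s$ and $t$ are joined by a path, and $g\in[e]M$ for every edge $e$ of this path. In particular, if an edge $e$ joins $s$ to $t$, then $sM\cap tM=[e]M$.
\end{lemma}

\begin{proof}
Take a derivation from a word for $g$ beginning with $s$ to one beginning with $t$. Its walk goes from $s$ to $t$, so it crosses every edge $e$ of the path. At that moment, a word for $g$ begins with a side of the relation $e$, whence $g\in[e]M$. The last assertion follows because $[e]$ is a right-multiple of both endpoints of $e$.
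\end{proof}

\begin{prop}\label{prop:lcm}
If the left graph is a forest, then any two elements $a,b\in M$ with a common right-multiple $g$ have a right-lcm.
\end{prop}

\begin{proof}
We argue by induction on $\lambda(g)$. The claim is trivial if $a=1$ or $b=1$, which covers the case $\lambda(g)=0$.

Suppose first that some generator $s$ left-divides both $a$ and $b$. Write $a=sa'$, $b=sb'$ and $g=sg'$. By Lemma~\ref{lem:cancel}, we have $aM\cap bM=s(a'M\cap b'M)$ and $g'\in a'M\cap b'M$. By induction $a'M\cap b'M$ is principal, hence so is $aM\cap bM$.

In general, choose generators $s,t$ with $a\in sM$ and $b\in tM$. By Lemma~\ref{lem:path}, there is a path $e_1,\dots,e_k$ from $s$ to $t$, and
\[
aM\cap bM=aM\cap[e_1]M\cap\dots\cap[e_k]M\cap bM.
\]
All terms of the list $a,[e_1],\dots,[e_k],b$ left-divide $g$, and any two consecutive terms are left-divisible by a common generator. We form the intersection from left to right. If the first $j$ sets intersect in $cM$, then $c$ left-divides $g$ and is a right-multiple of the $j$-th term. So the first case applies to $c$ and the $(j+1)$-th term, and the intersection of the first $j+1$ sets is principal too. Hence $aM\cap bM$ is principal.
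\end{proof}

\subsection{A Garside criterion}

The remaining axioms follow by standard arguments.

\begin{theorem}\label{thm:criterion}
Let $M$ have a homogeneous presentation on finitely many generators whose left and right graphs are forests. If $\Delta\in M$ is central and is a right-multiple of every generator, then $(M,\Delta)$ is a Garside monoid.
\end{theorem}

\begin{proof}
Homogeneity gives axioms (2) and (5) of Definition~\ref{def:garside}. Reversing words exchanges the two graphs, so the three results above hold together with their mirror images. In particular, (1) holds. If $ab=\Delta$, then $aba=\Delta a=a\Delta$, so $ba=\Delta$. Thus $\Delta$ has the same divisors on both sides. They include the generators, which gives (4).

For $s\in\cS$, write $\Delta=ss'=s's$. Since $\Delta$ is central, for all $s_1,\dots,s_k\in\cS$ we have
\[
(s_1\cdots s_k)(s_k'\cdots s_1')=\Delta^k=(s_k'\cdots s_1')(s_1\cdots s_k).
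\]
So any two elements divide a common power of $\Delta$ on both sides, and they have lcms on both sides by Proposition~\ref{prop:lcm}. Finally, the right-lcm of the finitely many common left-divisors of $a$ and $b$ left-divides both $a$ and $b$, so it is their left-gcd. Right-gcds are obtained symmetrically. This proves (3).
\end{proof}

\section{The Garside structure on \texorpdfstring{$(n,n+1)$}{(n,n+1)}-torus knot groups}\label{sec:Mn}

Fix $n\geq1$, and set $x=\rho_1\rho_n$, $y=\rho_n$ and $\rho_0=1$ in $M_n$. The definition of $x$ and the relations~\eqref{eq:pres} together read
\begin{equation}\label{eq:shift}
x\rho_i=\rho_{i+1}y\qquad(0\leq i<n).
\end{equation}
By induction on $i$, they give
\begin{equation}\label{eq:power}
x^i=\rho_iy^i\qquad(0\leq i\leq n).
\end{equation}

\subsection{The Garside element}

\begin{theorem}\label{thm:Mn}
The element $\Delta=\rho_n^{n+1}$ is central in $M_n$, and $(M_n,\Delta)$ is a Garside monoid.
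\end{theorem}

\begin{proof}
The presentation~\eqref{eq:pres} is homogeneous for the weights $\lambda(\rho_i)=i$. For $1\leq i<n$, its $i$-th relation joins $\rho_1$ to $\rho_{i+1}$ in the left graph, and $\rho_i$ to $\rho_n$ in the right graph. Both graphs are therefore stars.

By~\eqref{eq:power}, we have $\Delta=y^{n+1}=x^n$. Each $\rho_i$ left-divides $x^i$, hence $\Delta$. Moreover $\Delta$ commutes with $x$ and $y$, so
\[
\Delta\rho_iy^i=\Delta x^i=x^i\Delta=\rho_i\Delta y^i.
\]
Cancelling $y^i$, by the mirror image of Lemma~\ref{lem:cancel}, shows that $\Delta$ is central. Theorem~\ref{thm:criterion} now applies.
\end{proof}

\subsection{The lcms of the atoms}

\begin{prop}\label{prop:atoms}
The atoms of $M_n$ are $\rho_1,\dots,\rho_n$. Their right-lcm and their left-lcm both equal $\rho_n^n$.
\end{prop}

\begin{proof}
Every atom is a generator. Conversely, no relation applies to a one-letter word, so every generator is an atom.

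Write $M=M_n$. For $1\leq i<n$, Lemma~\ref{lem:path} and its mirror image give
\[
\rho_1M\cap\rho_{i+1}M=x\rho_iM,\qquad M\rho_i\cap M\rho_n=M\rho_{i+1}y.
\]
Put $I_k=\rho_1M\cap\dots\cap\rho_kM$ and $J_k=M\rho_k\cap\dots\cap M\rho_n$. Using cancellativity, for $1\leq k<n$ we obtain
\[
I_{k+1}=\bigcap_{i=1}^{k}x\rho_iM=xI_k,\qquad J_k=\bigcap_{i=k}^{n-1}M\rho_{i+1}y=J_{k+1}y.
\]
Hence $I_n=x^{n-1}\rho_1M$ and $J_1=My^n$. Finally $x^{n-1}\rho_1=y^n$, as one sees by cancelling $y$ in $x^{n-1}\rho_1y=x^n=y^{n+1}$.
\end{proof}

\subsection{The group of fractions}

\begin{prop}\label{prop:torus}
The group $G(M_n)$ is isomorphic to $G(n,n+1)$ via $\rho_i\mapsto x^iy^{-i}$.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:ore}, the group $G(M_n)$ has the presentation~\eqref{eq:pres}. Once $x$ and $y$ are adjoined as generators, its relations become~\eqref{eq:shift} and $y=\rho_n$. In a group, \eqref{eq:shift} is equivalent to $\rho_i=x^iy^{-i}$ for $1\leq i\leq n$. Eliminating the $\rho_i$ leaves the single relation $y=x^ny^{-n}$, that is, $x^n=y^{n+1}$.
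\end{proof}

\section{Link with the braid group}\label{sec:braid}

The group $\cB_{n+1}$ is generated by $\sigma_1,\dots,\sigma_n$, subject to $\sigma_j\sigma_{j+1}\sigma_j=\sigma_{j+1}\sigma_j\sigma_{j+1}$ for $1\leq j<n$ and $\sigma_j\sigma_k=\sigma_k\sigma_j$ for $|j-k|>1$. Put $\beta_i=\sigma_1\sigma_2\cdots\sigma_i$, with $\beta_0=1$. By Theorem~\ref{thm:ore}, we may view $M_n$ as a submonoid of $G(M_n)$.

\begin{prop}\label{prop:braid}
There is a surjective homomorphism $\varphi_n\colon G(M_n)\to\cB_{n+1}$ with $\varphi_n(\rho_i)=\beta_i$, and $\varphi_n(M_n)=\Sigma_n$. It is injective if and only if $n\leq2$. In particular, $\varphi_2$ restricts to an isomorphism $M_2\cong\Sigma_2$.
\end{prop}

\begin{proof}
For $1\leq j<n$, the braid relations give
\[
\beta_n\sigma_j=\beta_{j-1}(\sigma_j\sigma_{j+1}\sigma_j)\sigma_{j+2}\cdots\sigma_n
=\beta_{j-1}(\sigma_{j+1}\sigma_j\sigma_{j+1})\sigma_{j+2}\cdots\sigma_n=\sigma_{j+1}\beta_n.
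\]
Hence $\beta_1\beta_n\beta_i=\sigma_1(\sigma_2\cdots\sigma_{i+1})\beta_n=\beta_{i+1}\beta_n$ for $1\leq i<n$, so $\varphi_n$ is well defined. It is onto because $\sigma_i=\beta_{i-1}^{-1}\beta_i$, and $\varphi_n(M_n)=\Sigma_n$ by the definition of $\Sigma_n$.

For $n=1$, both groups are infinite cyclic, so $\varphi_1$ is an isomorphism. For $n=2$, the substitution $\rho_1=\sigma_1$, $\rho_2=\sigma_1\sigma_2$ is a change of basis in the free group of rank two. It turns $\rho_1\rho_2\rho_1=\rho_2^2$ into $\sigma_1(\sigma_1\sigma_2\sigma_1)=\sigma_1(\sigma_2\sigma_1\sigma_2)$, which is equivalent to the defining relation of $\cB_3$. So $\varphi_2$ is an isomorphism.

For $n>2$, the same computation shows that $\rho_1\rho_2\rho_1$ and $\rho_2^2$ have the same image under $\varphi_n$. But both sides of every relation in~\eqref{eq:pres} contain the letter $\rho_n$, so no relation applies to the word $\rho_2^2$. The two elements are therefore distinct in $M_n$, and hence in $G(M_n)$.
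\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Related Garside structures on other torus knot groups}\label{sec:related}

Let $2\leq n<m$ be coprime, and write $m=qn+r$ with $0<r<n$. The monoid $\mathcal{M}(n,m)$ of~\cite{Gob2} has generators $\omega_1,\dots,\omega_n$ and relations
\[
\omega_r\omega_n^q\omega_j=
\begin{cases}
\omega_{j+r}\,\omega_n^{q}&\text{for }1\leq j\leq n-r,\\
\omega_{j+r-n}\,\omega_n^{q+1}&\text{for }n-r<j<n.
\end{cases}
\]
The case $m=n+1$ is $M_n$. The case $n=2$ gives the monoids for odd dihedral Artin--Tits groups of~\cite[Section~6]{Gob}.

\begin{prop}[Gobet~\cite{Gob2}]
The pair $(\mathcal{M}(n,m),\omega_n^m)$ is a Garside monoid.
\end{prop}

\begin{proof}
The presentation is homogeneous for $\lambda(\omega_j)=j$. Its left and right graphs are stars with centers $\omega_r$ and $\omega_n$. Put $x=\omega_r\omega_n^q$ and $y=\omega_n$, and read indices modulo $n$. None of $r,2r,\dots,(n-1)r$ is divisible by $n$, so induction on $i$ gives $x^i=\omega_{ir}y^{d_i}$ for $1\leq i\leq n$, with integers $d_i\geq0$. In particular $x^n$ is a power of $y$, and comparing weights gives $x^n=y^m$. Every generator is one of the $\omega_{ir}$, so it left-divides $x^n$. As in the proof of Theorem~\ref{thm:Mn}, the element $x^n=y^m$ commutes with $x^i$ and $y^{d_i}$, hence with $\omega_{ir}$ by right-cancellativity. Theorem~\ref{thm:criterion} applies.
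\end{proof}

\end{document}
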